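\documentclass[a4paper,12pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\Large A Mean Value Inequality for\\ the Floating Body in Real Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

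\vspace{-1.5cm}
\begin{abstract}
\noindent
We give a short proof of the theorem of Besau and Werner that the volume lost in passing from a convex body in a real space form to its floating body is, to first order, a multiple of the floating area. The Euclidean theorem of Sch\"utt and Werner is not assumed, but is obtained as a special case.

The proof rests on one elementary inequality, which bounds the floating body in terms of mean values of the function that describes the boundary. This inequality yields both uniform integrability and the sharp pointwise upper bound. Neither the rolling function nor approximation by ellipsoids is needed.
\end{abstract}

\section{Introduction}

If all caps of a given small volume are removed from a convex body, what remains is its floating body. Blaschke \cite{Blaschke} observed, for smooth bodies in $\R^3$, that the volume removed is governed by the affine surface area. Sch\"utt and Werner \cite{SW} proved this for every convex body in $\R^n$. The history and the applications of their result are surveyed in \cite{SWsurvey}.

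Besau and Werner extended the theorem to the sphere \cite{BW16} and then to all spaces of constant curvature \cite{BW18}. In \cite{BW18} they pass to a projective model, where the floating body becomes a weighted floating body in the sense of \cite{Werner02}. They show that it is locally determined, compare it with Euclidean floating bodies, and apply the main lemmas of \cite{SW}. Besau, Ludwig and Werner \cite{BLW} later derived the result from a general theorem on weighted floating bodies, which again builds on \cite{SW}.

Much of the work therefore lies in the Euclidean argument of \cite{SW}. There the volume difference is written as a boundary integral by a cone volume formula. The integrand is bounded by a negative power of the rolling function, the radius of the largest inscribed ball through a boundary point (see also McMullen \cite{McMullen}). A quantitative rolling theorem shows that this bound is integrable. Finally, the pointwise limit is found by comparison with tilted caps of approximating ellipsoids, with a separate argument at points of zero curvature. The same scheme is followed in \cite{Werner99}, in \cite{LSW} for floating functions, and recently in \cite{ABW} for illumination bodies.

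In this paper we replace that scheme by a simpler one. We write the boundary locally as a graph and use the fact that \emph{the mean of an affine function over a centrally symmetric set is its value at the center}. This gives a lower bound for the volume of a cap that does not depend on the tilt of the cutting hyperplane and is linear in the graph function. Because it is linear, it can be integrated over the boundary by Fubini's theorem, and this takes the place of the rolling theorem. For a suitable symmetric set the bound is also asymptotically sharp, whether or not the curvature vanishes.

\subsection{Statement of principal results}

We use the notation of \cite{BW18}. Let $n\geq2$ and $\lambda\in\R$, and let $\Sp^n(\lambda)$ be the complete, simply connected Riemannian $n$-manifold of constant curvature $\lambda$, with volume $\vol_n^\lambda$. We write $\K_0(\Sp^n(\lambda))$ for its compact convex subsets with non-empty interior. For $\lambda>0$ these are the intersections of the sphere with full-dimensional closed convex cones, and we do not require them to lie in an open hemisphere. A complete totally geodesic hypersurface $H$ bounds two closed half-spaces $H^+$ and $H^-$.

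\begin{definition}[$\lambda$-Floating Body \cite{BW18}]\label{def:float}
For $K\in\K_0(\Sp^n(\lambda))$ and $\delta>0$ put
\[
	\F_\delta^\lambda K=\bigcap\left\{H^-:\vol_n^\lambda(K\cap H^+)\leq\delta^{\frac{n+1}{2}}\right\}.
\]
\end{definition}

Let $\vol^\lambda_{\bd K}$ be the Riemannian surface measure on the boundary of $K$, let $H^\lambda_{n-1}(K,x)$ be the generalized Gauss--Kronecker curvature, and let $\kappa_{n-1}$ be the volume of the unit ball of $\R^{n-1}$. The result to be proved is the main theorem of \cite{BW18}.

\begin{theorem}[Besau--Werner; Sch\"utt--Werner for $\lambda=0$]\label{thm:main}
For every $K\in\K_0(\Sp^n(\lambda))$,
\[
	\lim_{\delta\to0^+}\frac{\vol_n^\lambda(K)-\vol_n^\lambda(\F_\delta^\lambda K)}{\delta}
	=c_n\int_{\bd K}H_{n-1}^\lambda(K,x)^{\frac1{n+1}}\,d\vol^\lambda_{\bd K}(x)<\infty,
\]
where $c_n=\frac12\left((n+1)/\kappa_{n-1}\right)^{2/(n+1)}$.
\end{theorem}

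The integral is the \emph{$\lambda$-floating area} $\Omega^\lambda(K)$. Our argument is local, so it is natural to prove the following form of the theorem. Theorem~\ref{thm:main} is the case $\psi\equiv1$.

\begin{theorem}\label{thm:local}
For every $K\in\K_0(\Sp^n(\lambda))$ the function $H_{n-1}^\lambda(K,\cdot)^{1/(n+1)}$ is integrable on $\bd K$, and for every continuous $\psi\colon\Sp^n(\lambda)\to\R$,
\begin{equation}\label{eqn:local}
	\lim_{\delta\to0^+}\frac1\delta\int_{K\setminus\F_\delta^\lambda K}\psi\,d\vol_n^\lambda
	=c_n\int_{\bd K}\psi(x)\,H_{n-1}^\lambda(K,x)^{\frac1{n+1}}\,d\vol^\lambda_{\bd K}(x).
\end{equation}
\end{theorem}

Section~2 sets up coordinates. Section~3 contains the mean value inequality, Proposition~\ref{prop:mean}, and the proof of the theorems. Apart from basic convexity, measure theory and Riemannian geometry, we use only Aleksandrov's theorem on second derivatives, which is already needed to define the floating area.

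Several ingredients have precedents. The use of projective models follows \cite{BW16,BW18}, and the description of a floating body by a function follows Li, Sch\"utt and Werner \cite{LSW}. Estimating caps from below by central symmetry is the idea behind Macbeath regions \cite{Macbeath,BL} and is related to the convolution bodies of \cite{Schmuck}. Hessian determinants are recovered from mean values over ellipsoids in \cite{BCMR}. The limit in Lemma~\ref{lem:point} is known \cite{SW,BW18,LSW}, and for its lower bound we use the customary cap parallel to the tangent hyperplane. What appears to be new is the use of Proposition~\ref{prop:mean} for both the upper bound and the interchange of limit and integral.

\section{Convex Bodies in the Projective Model}

Every point of $\Sp^n(\lambda)$ lies in a \emph{projective chart}, that is, a chart onto an open convex subset of $\R^n$ in which the geodesics are straight lines. One takes the identity for $\lambda=0$, the Klein model for $\lambda<0$, and the gnomonic projection of an open hemisphere for $\lambda>0$. In such a chart convex sets are convex in the Euclidean sense, and the half-spaces whose boundary meets the chart correspond exactly to the Euclidean half-spaces whose boundary meets it. The measure $\vol_n^\lambda$ has a continuous density $\varphi>0$ with respect to Lebesgue measure. All of this is preserved by affine changes of coordinates. We will not need formulas for the metric or for $\varphi$.

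From now on $K\in\K_0(\Sp^n(\lambda))$ is fixed, $B$ is the closed unit ball of $\R^{n-1}$, and $t_+=\max\{t,0\}$.

\begin{lemma}\label{lem:exhaust}
We have $\F_\delta^\lambda K\subseteq K$. Every compact set $A\subseteq\inter K$ is contained in $\F_\delta^\lambda K$ for all small $\delta$.
\end{lemma}
\begin{proof}
The body $K$ is the intersection of the half-spaces $H^-$ containing it, and these satisfy $\vol_n^\lambda(K\cap H^+)=0$. This gives the first claim. For the second, choose a small $r>0$ such that $K$ contains all geodesic balls of radius $r$ centered in $A$. These balls have the same volume $v>0$, and a half-space that contains the center of one of them contains at least half of it. So if $\delta^{(n+1)/2}<v/2$, no half-space $H^+$ in Definition~\ref{def:float} meets $A$.
\end{proof}

\subsection{The boundary as a graph}\label{sec:graph}

Let $x_0\in\bd K$. In a projective chart around $x_0$ choose affine coordinates $(y,z)\in\R^{n-1}\times\R$ such that $x_0=(0,0)$, the point $(0,1)$ lies in $\inter K$, and $(0,-1)$ lies in the chart. Then $(0,-1)\notin K$, since otherwise $x_0$ would be an interior point. After rescaling $y$, the cylinder
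\[
	Z=3B\times[-1,1]
\]
lies in the chart, its top lies in $\inter K$, and its bottom does not meet $K$. The same holds for a slightly wider cylinder. Hence $Z\cap\bd K$ is the graph of a Lipschitz convex function $f\colon3B\to(-1,1)$, and
\[
	K\cap Z=\{(y,z)\in Z:z\geq f(y)\}.
\]
We only consider $\delta\leq1$ so small that the top of $Z$ lies in $\F_\delta^\lambda K$, as Lemma~\ref{lem:exhaust} allows. Then there is a convex function $f_\delta$ on $3B$ with $f\leq f_\delta\leq1$ and
\[
	\F_\delta^\lambda K\cap Z=\{(y,z)\in Z:z\geq f_\delta(y)\}.
\]
Lemma~\ref{lem:exhaust}, applied to the graph of $f+\varepsilon$ for small $\varepsilon>0$, shows that
\begin{equation}\label{eqn:uniform}
	f_\delta\to f\quad\text{uniformly as }\delta\to0^+.
\end{equation}

Aleksandrov's theorem \cite{Aleksandrov} states that a convex function has a second order expansion at almost every point $y$ of its domain:
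\begin{equation}\label{eqn:taylor}
	f(y+u)=f(y)+\nabla f(y)\cdot u+\tfrac12\,u\cdot\nabla^2f(y)u+o(\|u\|^2)\quad\text{as }u\to0.
\end{equation}
Here $\nabla^2f(y)=(f_{ij})$ is symmetric and positive semi-definite. Such points $y$ are called \emph{normal}. At a normal point the generalized curvature of the graph is defined by the usual formulas of Riemannian geometry, with the derivatives taken from \eqref{eqn:taylor}. We abbreviate $\bar\varphi(y)=\varphi(y,f(y))$.

The next identity also follows from the explicit formulas in \cite[Sec.~3.2]{BW18}. We give a direct proof.

\begin{lemma}[Floating area of a graph]\label{lem:area}
In the parametrization $x=(y,f(y))$ of $Z\cap\bd K$,
\[
	H_{n-1}^\lambda(K,x)^{\frac1{n+1}}\,d\vol^\lambda_{\bd K}(x)
	=\bar\varphi(y)^{\frac{n-1}{n+1}}\left(\det\nabla^2f(y)\right)^{\frac1{n+1}}dy.
\]
\end{lemma}
\begin{proof}
Let $g$ be the Riemannian metric and let $y$ be normal. Let $G$ be the $g$-Gram matrix of the tangent vectors $X_i=e_i+\partial_if(y)\,e_n$, $1\leq i\leq n-1$, so that $d\vol^\lambda_{\bd K}=\sqrt{\det G}\,dy$. Let $N$ be the inner $g$-unit normal and put $\nu=g(e_n,N)>0$. The parallelepiped spanned by $X_1,\dots,X_{n-1},e_n$ has Euclidean volume $1$. Computing its $g$-volume as base times height gives
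\[
	\bar\varphi=\nu\sqrt{\det G}.
\]
Let $\Gamma$ be the symmetric bilinear map given by the Christoffel symbols at $x$. Straight lines are geodesics up to parametrization, so $\Gamma(v,v)$ is a multiple of $v$ for every $v$. By polarization, $\Gamma(X_i,X_j)$ is tangent to the graph. The second fundamental form is therefore $g(f_{ij}e_n+\Gamma(X_i,X_j),N)=\nu f_{ij}$, and
\[
	H_{n-1}^\lambda(K,x)=\frac{\nu^{n-1}\det\nabla^2f}{\det G}
	=\frac{\bar\varphi^{\,n-1}\det\nabla^2f}{(\det G)^{(n+1)/2}}.
\]
Take the $(n+1)$-st root and multiply by $\sqrt{\det G}\,dy$.
\end{proof}

\section{The Depth of the Floating Body}

In the coordinates of Subsection~\ref{sec:graph} we define, for $y\in B$, the rescaled depth of the floating body and its expected limit:
\[
	D_\delta(y)=\frac{f_\delta(y)-f(y)}{\delta}\geq0,\qquad
	D(y)=c_n\,\bar\varphi(y)^{-\frac2{n+1}}\left(\det\nabla^2f(y)\right)^{\frac1{n+1}}.
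\]

\begin{proposition}[Mean value inequality]\label{prop:mean}
Let $y\in B$, and let $E\subset\R^{n-1}$ be a compact set with $E=-E$ and $\sqrt\delta E\subseteq B$. Suppose that $\varphi\geq m>0$ on the region between the graphs of $f$ and $f_\delta$ over $y+\sqrt\delta E$. Then
\begin{equation}\label{eqn:mean}
	\int_E\left(D_\delta(y)-\frac{f(y+\sqrt\delta u)-f(y)}{\delta}\right)du\leq\frac1m.
\end{equation}
\end{proposition}
\begin{proof}
Let $-1<t<f_\delta(y)$. Since $(y,t)\notin\F_\delta^\lambda K$, there is a hyperplane $H$ with $\vol_n^\lambda(K\cap H^+)\leq\delta^{(n+1)/2}$ and $(y,t)\notin H^-$. On the other hand, $H^-$ contains $\F_\delta^\lambda K$ and hence the graph of $f_\delta$. So in the chart $H^-$ is the region above the graph of an affine function $\ell$, with $\ell(y)>t$ and $\ell\leq f_\delta$.

The cap $K\cap H^+$ contains all points $(y+u,z)$ with $u\in\sqrt\delta E$ and $f(y+u)\leq z\leq\ell(y+u)$, and $\varphi\geq m$ at these points. Therefore
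\[
	\frac{\delta^{\frac{n+1}2}}{m}
	\geq\int_{\sqrt\delta E}\big(\ell(y+u)-f(y+u)\big)\,du
	=\int_{\sqrt\delta E}\big(\ell(y)-f(y+u)\big)\,du,
\]
where the equality holds because $E=-E$. Now use $\ell(y)>t$, let $t\to f_\delta(y)$, and substitute $\sqrt\delta u$ for $u$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:local}}

We will show that $D_\delta\to D$ in $L^1(B)$ by applying Proposition~\ref{prop:mean} twice. First we take for $E$ a small ball.

\begin{lemma}[Uniform integrability]\label{lem:ui}
There is a constant $C$, independent of $\delta$, such that for all $\varepsilon\in(0,1]$,
\[
	\int_B\left(D_\delta-C\varepsilon^{1-n}\right)_+dy\leq C\varepsilon^2.
\]
\end{lemma}
\begin{proof}
Put $\rho=\varepsilon\sqrt\delta\leq1$, and let $M_\rho f(y)$ denote the mean of $f$ over $y+\rho B$. For $E=\varepsilon B$ and $m=\min_Z\varphi$, inequality \eqref{eqn:mean} reads
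\begin{equation}\label{eqn:ball}
	D_\delta\leq\frac{\varepsilon^{1-n}}{m\,\kappa_{n-1}}+\frac{M_\rho f-f}{\delta}\qquad\text{on }B.
\end{equation}
By convexity, $M_\rho f-f\geq0$ on $2B$. Fix a smooth function $\eta\colon\R^{n-1}\to[0,1]$ that equals $1$ on $B$ and vanishes outside $2B$. Taylor's formula gives $|M_\rho\eta-\eta|\leq C_1\rho^2$, because the linear term has mean zero. By Fubini's theorem and $|f|\leq1$,
\[
	\int_B(M_\rho f-f)\leq\int_{2B}\eta\,(M_\rho f-f)=\int_{3B}f\,(M_\rho\eta-\eta)\leq C_2\rho^2=C_2\varepsilon^2\delta,
\]
where $C_1$ and $C_2$ depend only on $n$. Thus the last term in \eqref{eqn:ball} is non-negative and its integral over $B$ is at most $C_2\varepsilon^2$. The lemma follows.
\end{proof}

Next we take for $E$ a sublevel set of the Hessian form.

\begin{lemma}[Pointwise limit]\label{lem:point}
If $y\in B$ is normal, then $D_\delta(y)\to D(y)$ as $\delta\to0^+$.
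\end{lemma}
\begin{proof}
Put $a=\nabla f(y)$ and $q(u)=\frac12\,u\cdot\nabla^2f(y)u$. For $s>0$ the set $\{q\leq s\}$ has volume $\kappa_{n-1}(2s)^{(n-1)/2}(\det\nabla^2f(y))^{-1/2}$. Integrating over $0<s<h$, we obtain for every $h>0$
\begin{equation}\label{eqn:paraboloid}
	V(h):=\bar\varphi(y)\int_{\R^{n-1}}\big(h-q(u)\big)_+\,du=\left(\frac{h}{D(y)}\right)^{\frac{n+1}2},
\end{equation}
where both sides are $+\infty$ if $\det\nabla^2f(y)=0$.

\medskip
\emph{Upper bound.} Suppose that $0<h<\limsup_{\delta\to0^+}D_\delta(y)$. Fix $R>0$ and apply \eqref{eqn:mean} with $E=\{q\leq h\}\cap RB$ along a sequence $\delta\to0^+$ on which $D_\delta(y)>h$. By \eqref{eqn:uniform} and the continuity of $\varphi$, we may choose $m=m(\delta)\to\bar\varphi(y)$. Insert the expansion \eqref{eqn:taylor}. Its linear term integrates to zero over $E$, so in the limit
\[
	\bar\varphi(y)\int_E\big(h-q(u)\big)\,du\leq1.
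\]
Letting $R\to\infty$ gives $V(h)\leq1$, that is, $h\leq D(y)$. Hence $\limsup_{\delta\to0^+}D_\delta(y)\leq D(y)$.

\medskip
\emph{Lower bound.} Suppose that $0<h<D(y)$. Then $q$ is positive definite and $V(h)<1$. Choose $\theta\in(0,1)$ with $\theta^{-(n-1)/2}V(h)<1$. By \eqref{eqn:taylor}, the point $x=(y,f(y))$ has an open neighborhood $U\subset Z$ such that all $(y+u,z)\in K\cap U$ satisfy $z-f(y)-a\cdot u\geq\theta q(u)$. Let $H^+$ be the half-space given in the chart by $z-f(y)-a\cdot u\leq\delta h$. Then
\[
	K\cap H^+\cap U\subseteq P_\delta:=\{(y+u,z):\theta q(u)\leq z-f(y)-a\cdot u\leq\delta h\}.
\]
The compact sets $P_\delta$ shrink to $x$, so $P_\delta\subset U$ for small $\delta$. Then $K\cap H^+\cap U=K\cap H^+\cap P_\delta$ is open and closed in the cap $K\cap H^+$, and it contains $x$. The cap is a convex body and hence connected, so all of it lies in $P_\delta$. Consequently, for small $\delta$,
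\[
	\vol_n^\lambda(K\cap H^+)\leq\vol_n^\lambda(P_\delta)
	=(1+o(1))\,\theta^{-\frac{n-1}2}\,V(h)\,\delta^{\frac{n+1}2}\leq\delta^{\frac{n+1}2}.
\]
Thus $\F_\delta^\lambda K\subseteq H^-$, which gives $D_\delta(y)\geq h$. Hence $\liminf_{\delta\to0^+}D_\delta(y)\geq D(y)$.
\end{proof}

We now combine the two lemmas. Let $\varepsilon\in(0,1]$ and $T=C\varepsilon^{1-n}$. Since $D_\delta\to D$ almost everywhere, Lemma~\ref{lem:ui} and Fatou's lemma give $\int_B(D-T)_+\leq C\varepsilon^2$. In particular, $D$ is integrable. By bounded convergence, $\min\{D_\delta,T\}\to\min\{D,T\}$ in $L^1(B)$. Therefore $\limsup_{\delta\to0^+}\int_B|D_\delta-D|\leq2C\varepsilon^2$, and as $\varepsilon$ is arbitrary,
\begin{equation}\label{eqn:L1}
	D_\delta\to D\quad\text{in }L^1(B).
\end{equation}

Suppose first that $\psi$ is supported in the interior of the cylinder $B\times[-1,1]$. By \eqref{eqn:uniform}, the mean of $\psi\varphi$ over the vertical segment from $(y,f(y))$ to $(y,f_\delta(y))$ converges to $\psi(y,f(y))\bar\varphi(y)$, uniformly in $y$. Fubini's theorem and \eqref{eqn:L1} yield
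\[
	\frac1\delta\int_{K\setminus\F_\delta^\lambda K}\psi\,d\vol_n^\lambda
	=\int_B\frac1\delta\int_{f(y)}^{f_\delta(y)}\psi\varphi\,dz\,dy
	\longrightarrow\int_B\psi(y,f(y))\,\bar\varphi(y)D(y)\,dy.
\]
By Lemma~\ref{lem:area},
\[
	\bar\varphi(y)D(y)\,dy=c_n\,H_{n-1}^\lambda(K,x)^{\frac1{n+1}}\,d\vol^\lambda_{\bd K}(x).
\]
This proves \eqref{eqn:local} for such $\psi$. It also shows that $H_{n-1}^\lambda(K,\cdot)^{1/(n+1)}$ is integrable on the part of $\bd K$ in this cylinder.

Finally, the compact set $\bd K$ is covered by the interiors of finitely many such cylinders, which gives integrability on all of $\bd K$. Choose continuous functions $\chi_j$, supported in these interiors, with $\sum_j\chi_j=1$ on an open set $W\supseteq\bd K$. Lemma~\ref{lem:exhaust}, applied to $A=K\setminus W$, shows that $K\setminus\F_\delta^\lambda K\subseteq W$ for small $\delta$. Hence \eqref{eqn:local} for an arbitrary continuous $\psi$ is the sum of the identities for the functions $\chi_j\psi$. (If $K$ is the whole sphere, then $W=\emptyset$ will do and both sides vanish.) Theorem~\ref{thm:local} is proved, and with it Theorem~\ref{thm:main}.\qed

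\begin{remark}[Weighted floating bodies]
Suppose that the caps in Definition~\ref{def:float} are measured by $w\,d\vol_n^\lambda$, where $w>0$ is continuous. Lemma~\ref{lem:exhaust} remains true, and the proof of \eqref{eqn:L1} applies with $w\varphi$ in place of $\varphi$. Thus \eqref{eqn:local} holds with the additional factor $w(x)^{-2/(n+1)}$ under the integral on the right. For $\lambda=0$ this recovers the theorem on weighted floating bodies in \cite{BLW}.
\end{remark}

\end{document}
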